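# MODERATE DEVIATIONS FOR RANDOM WALKS WITH MULTIDIMENSIONAL BROWNIAN POTENTIALS

Claude

*Autonomous unpublished manuscript*

We determine, in every dimension, the order of the quenched and annealed deviation probabilities of a random walk whose potential is Lévy's Brownian motion, from the scale $\log^2t$ up to the ballistic scale. The order of all moments and a law of the iterated logarithm follow. The explicit formulas used by Hu and Shi [*Ann. Probab.* **32** (2004) 3191–3220] in dimension one are replaced by a Hardy inequality, whose weight is controlled by a multiscale analysis of the lakes of the potential.

**1. Introduction.** Fix $d\ge1$ and $\sigma>0$. Let $W=(W(x),x\in\mathbb R^d)$ be Lévy's Brownian motion: the continuous centered Gaussian field with $W(0)=0$ and $E[(W(x)-W(y))^2]=\sigma^2\|x-y\|$, where $\|\cdot\|$ is the Euclidean norm. Given $W$, let $X$ be the continuous-time walk on $\mathbb Z^d$ which jumps from $x$ to each neighbor $y$ at rate

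$$\min\{1,e^{W(x)-W(y)}\}.\tag{1.1}$$

It is reversible with respect to $e^{-W}$, and is the lattice counterpart of the diffusion with generator $\frac12e^W\nabla\cdot(e^{-W}\nabla)$. For $d=1$ it is a version of Sinai's walk [18], and the diffusion is that of Brox [3].

The law of $W$ is $P$, with expectation $E$. The quenched law of the walk started from $x$ is $\mathbf P_{x,\omega}$, with expectation $\mathbf E_{x,\omega}$; we omit $x$ when $x=0$. The annealed law is $\mathbb P=P(d\omega)\otimes\mathbf P_\omega$, with expectation $\mathbb E$. We write $|x|$ for the supremum norm and put $X^*(t)=\sup_{s\le t}|X(s)|$.

Sinai's scale $\log^2t$ is not special to the line. Following a heuristic of Marinari, Parisi, Ruelle and Windey [14], Durrett [7] showed that walks in such potentials can be recurrent and live on this scale in any dimension. For the diffusion, Tanaka [21] proved recurrence and Mathieu [15, 16] obtained limit theorems. We are concerned with

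$$\mathbf P_\omega\{|X(t)|>v\}\quad\text{and}\quad\mathbb P\{|X(t)|>v\},\qquad v\gg\log^2t.\tag{1.2}$$

In dimension one, large deviations are treated in [4] and [20], and quenched moderate deviations of the walk by Comets and Popov [5]. The closest work to ours is that of Hu and Shi [11]. For Brox's diffusion, and in suitable ranges of $v$, they show that the quenched and annealed probabilities of $\{X(t)>v\}$ are, respectively,

$$\exp\Big(-(1+o(1))\frac v{2\log(t/v)}\Big)\quad\text{and}\quad\exp\Big(-(1+o(1))\frac{\pi^2v}{8\log^2t}\Big).$$

These works depend on the walk having to cross every barrier on its way. When $d\ge2$ it can go around barriers, or travel along a level set of $W$. To our knowledge, the order of (1.2) was not known in any dimension $d\geq2$.

Our first result shows that this freedom does not change the order of the quenched cost.

THEOREM 1.1. *There are $c_1,c_2,c_3>0$, depending only on $(d,\sigma)$, such that $P$-almost surely, for all large $t$ and all $v$ with $(\log t)^2(\log\log t)^3\le v\le c_3t$,*

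$$\exp\Big(-\frac{c_1v}{\log(t/v)}\Big)\le\mathbf P_\omega\{|X(t)|>v\}\le\mathbf P_\omega\{X^*(t)>v\}\le\exp\Big(-\frac{c_2v}{\log(t/v)}\Big).\tag{1.3}$$

*If $t\to\infty$ and $\log^2t\ll v\le c_3t$, then (1.3) holds with $P$-probability tending to one.*

Averaging over the potential lowers the cost by one logarithmic factor, throughout the range.

THEOREM 1.2. *There are $c_1,c_2,c_3>0$, depending only on $(d,\sigma)$, such that for all large $t$ and all $v$ with $c_3^{-1}\log^2t\le v\le c_3t$,*

$$\exp\Big(-\frac{c_1v}{\log^2(t/v)}\Big)\le\mathbb P\{|X(t)|>v\}\le\mathbb P\{X^*(t)>v\}\le\exp\Big(-\frac{c_2v}{\log^2(t/v)}\Big).\tag{1.4}$$

Both theorems include large deviations: a small speed $u$ has an exponential cost, with rate of order $u/\log(1/u)$ in the quenched case and $u/\log^2(1/u)$ in the annealed case. At the other end of the range we obtain the following. Its second part extends to all dimensions, up to the constant, the law of the iterated logarithm of [10].

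COROLLARY 1.3. *For every $p>0$, $\mathbb E|X(t)|^p\asymp(\log t)^{2p}$ as $t\to\infty$. Moreover, there are constants $c,C>0$ such that*

$$c\le\limsup_{t\to\infty}\frac{|X(t)|}{(\log t)^2\log\log\log t}\le C,\qquad\mathbb P\text{-a.s.}$$

Unlike [11], we do not identify the constants in the exponents, nor prove that limiting constants exist. Our proofs concern the walk (1.1), not the diffusion.

The main work is in the upper bounds. Kill the walk at rate $e^{-\Gamma}$, and picture the landscape $W$ filled with water, each lake having depth at most $\Gamma$. A traveler pays for every change in the water level. A traveler who keeps the level constant must either follow a shore, from which the walk tends to fall, or pass through many lakes of nearly equal level. We show that the last option is unavailable at every scale, and we express both costs by one Hardy inequality.

Several devices are classical. Deriving decay from a Hardy inequality is Agmon's method [1]. Hardy weights built from positive supersolutions appear in [8, 13], canonical paths in [6], and minimax levels for this model in [15]. The treatment of coinciding levels is modeled on that of resonances by Fröhlich and Spencer [9]. The passage from Laplace transforms of hitting times to deviations is as in [11, 19].

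Section 2 collects facts about the potential. The main result of Section 3, Theorem 3.2, is the estimate in one box. Theorem 1.1 is proved in Section 4, and Theorem 1.2 and its corollary in Section 5.

We write $B(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$. Paths are nearest-neighbor paths, and a path has *span* $r$ if it reaches distance $r$ from its first point. We put $T_y=\inf\{t:X(t)=y\}$ and $T(v)=\inf\{t:|X(t)|>v\}$. Unless otherwise indicated, $c$ and $C$ are positive constants depending only on $(d,\sigma)$.

**2. Preliminaries on the potential.** Let $\mathcal W$ be white noise on $\mathbb R^d\times(0,\infty)$. Let $\varphi\ge0$ be smooth, radial, nonzero and supported in the Euclidean unit ball. Define

$$W_{a,b}(x)=\int_{\mathbb R^d\times(a,b]}s^{-d/2}\varphi\Big(\frac{x-y}s\Big)\mathcal W(dy,ds),\qquad W_r=W_{0,r},$$

and $U_r=\sum_{m\ge0}(W_{2^mr,2^{m+1}r}-W_{2^mr,2^{m+1}r}(0))$. The field $W_r-W_r(0)+U_r$ does not depend on $r$. Its increments have variance

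$$2\int_0^\infty[\varphi*\varphi(0)-\varphi*\varphi((x-y)/s)]\,ds,$$

which is a multiple of $\|x-y\|$. After normalizing $\varphi$ we may therefore assume

$$W=W_r-W_r(0)+U_r.\tag{2.1}$$

The field $W_{a,b}$ is stationary, has range of dependence $2b$, and is smooth if $a>0$. Disjoint intervals $(a,b]$ give independent fields, and $W_{ra,rb}(r\,\cdot)$ has the law of $\sqrt r\,W_{a,b}$. The derivatives of $U_r$ of order $n\ge1$ have variance at most $C_nr^{1-2n}$.

We use four standard results; see [2] for the first two, [17] for the third, and [12], Chapter 10, for the last.

FACT 2.1. *Let $Z$ be a continuous centered Gaussian field on a compact set.*

(i) *The variable $\sup|Z|$ has a Gaussian tail. If the set is a cube of side $s$ and $E[(Z(x)-Z(y))^2]\le\sigma^2\|x-y\|$, then $P\{\operatorname{osc}Z>u\sqrt s\}\le Ce^{-cu^2}$, and the $\frac13$-Hölder seminorm of $Z$ has all moments.*

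(ii) *For $a>0$ we have $P\{\sup|Z|\le a\}>0$. If $F$ has Cameron–Martin norm $\|F\|_Z$, then $P\{\sup|Z-F|\le a\}\ge e^{-\|F\|_Z^2/2}P\{\sup|Z|\le a\}$.*

(iii) *Closed symmetric convex events are positively correlated.*

(iv) *The maximal correlation between the $\sigma$-fields generated by two jointly Gaussian linear spaces equals the maximal correlation between the spaces.*

LEMMA 2.2. *Every $F\in C_c^\infty(\mathbb R^d)$ satisfies $\|F\|_{W_1}\le C\|F\|_{H^{d+1}}$, where the last norm is the Sobolev norm. The same bound holds for $\|F\|_W$ if $F(0)=0$. If $\psi_1,\dots,\psi_k\in C_c^\infty(\mathbb R^d)$ are linearly independent, then*

$$W_1=\sum_{i=1}^kt_i\psi_i+W^\perp,$$

*where $(t_i)$ is a nondegenerate Gaussian vector independent of $W^\perp$.*

PROOF. The spectral density of $W_1$ is a multiple of $\int_0^1s^d|\widehat\varphi(s\xi)|^2ds$. Since $\widehat\varphi(0)>0$, it is at least $c(1+\|\xi\|)^{-d-1}$. This proves the first bound. The second follows from (2.1), since adding an independent field decreases Cameron–Martin norms. For the last statement, expand $W_1$ in an orthonormal basis of its Cameron–Martin space whose first $k$ elements span $\psi_1,\dots,\psi_k$. □

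LEMMA 2.3. *Consider two cubes of radius $r$ whose centers are at distance $D\ge4r$. The maximal correlation between the $\sigma$-fields generated by the increments of $W$ in these cubes is at most $Cr/D$.*

PROOF. By scaling, take $r=1$. Let $\mu,\nu$ be finitely supported signed measures of total mass zero, one on each cube, and put $U=U_{D/4}$. The covariance of $\mu(W)$ and $\nu(W)$ equals that of $\mu(U)$ and $\nu(U)$.

Let $x$ be the center of the first cube, and $\chi$ a smooth cutoff equal to one on it. By Lemma 2.2,

$$\mu(U)^2\le C\|\chi\cdot(U-U(x))\|^2_{H^{d+1}}\operatorname{Var}\mu(W_1).$$

Taking expectations gives $\operatorname{Var}\mu(U)\le CD^{-1}\operatorname{Var}\mu(W)$. The same holds for $\nu$, and Fact 2.1(iv) concludes the proof. □

Finally, we recall the electrical description of the walk. Put $\pi(x)=e^{-W(x)}$. For an edge $e=\{x,y\}$, put $c_e=c_{xy}=\pi(x)\wedge\pi(y)$ and $|\nabla_ef|=|f(x)-f(y)|$. For $\lambda>0$ and $Q\subset\mathbb Z^d$, let

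$$\mathcal E_Q(f)=\sum_{e\subset Q}c_e|\nabla_ef|^2+\lambda\sum_{x\in Q}\pi(x)f(x)^2.$$

Let $g_Q$ be the Green function of this form. Thus $g_Q(x,x)=\sup_ff(x)^2/\mathcal E_Q(f)$ is the effective resistance from $x$ to a cemetery $\dagger$, joined to each $y$ with conductance $\lambda\pi(y)$. When $Q=\mathbb Z^d$ we drop the subscript, and

$$\pi(y)g(x,y)=\int_0^\infty e^{-\lambda s}\mathbf P_{x,\omega}\{X(s)=y\}\,ds,\qquad\mathbf E_{x,\omega}e^{-\lambda T_y}=\frac{g(x,y)}{g(y,y)}.\tag{2.2}$$

**3. A Hardy inequality in one box.** In this section $\Gamma$ is large, $\lambda=e^{-\Gamma}$, and $Q$ is a box. The potential $W$ is, for the moment, an arbitrary function on $Q$. Define

$$h(x)=\sum_{z\in Q}g_Q(x,z).$$

Call $z\in Q$ *steep* if there is a path in $Q\cap B(z,\Gamma^{1/(8d)})$, on which $W\le W(z)+3$, from $z$ to a point $y$ with $\log h(y)\le\log h(z)-1$. Give each edge of $Q$ the length

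$$\rho_e=\max\Big\{\tfrac12|\nabla_e\log h|,\ \Gamma^{-1/4}\mathbf 1_{\{e\text{ has a steep endpoint}\}}\Big\}.$$

The *length* of a path is the sum of the lengths of its steps. These lengths do not change if a constant is added to $W$.

LEMMA 3.1. *For $\Gamma$ large, depending only on $d$, and all $f\ge0$,*

$$\sum_{e=\{x,y\}\subset Q}c_e(\cosh\rho_e-1)f(x)f(y)\le\mathcal E_Q(f).\tag{3.1}$$

PROOF. Put $D(x)=\lambda\pi(x)+\sum_yc_{xy}$, the sum being over neighbors in $Q$. Then

$$\mathcal E_Q(f)=\sum_xD(x)f(x)^2-2\sum_{e=\{x,y\}}c_ef(x)f(y).$$

We have $\sum_yc_{xy}\le D(x)$, and $\sum_yc_{xy}h(y)\le D(x)h(x)$ by the definition of $h$. With $\rho'_e=\frac12|\nabla_e\log h|$, the arithmetic–geometric mean inequality gives

$$2f(x)f(y)\cosh\rho'_e\le\frac{f(x)^2}2\Big(1+\frac{h(y)}{h(x)}\Big)+\frac{f(y)^2}2\Big(1+\frac{h(x)}{h(y)}\Big).$$

Multiplying by $c_e$ and summing, we get

$$\sum_{e=\{x,y\}}c_e(\cosh\rho'_e-1)f(x)f(y)\le\tfrac12\mathcal E_Q(f).\tag{3.2}$$

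Let $z$ be steep, and take the associated path to be self-avoiding. It has at most $n=3^d\Gamma^{1/8}$ edges, each of conductance at least $\pi(z)\exp(-3)$. One of them, say $\{x',y'\}$, has $\rho'\ge1/(2n)$. Since $f(z)\le\sqrt{f(x')f(y')}+\sum_{e\in\text{path}}|\nabla_ef|$, we obtain

$$\pi(z)f(z)^2\le Cn^2\sum_{e=\{x,y\}\in\text{path}}c_e\big[(\cosh\rho'_e-1)f(x)f(y)+|\nabla_ef|^2\big].$$

An edge is used by at most $n$ points $z$. Hence $\sum_{z\text{ steep}}\pi(z)f(z)^2\le Cn^3\mathcal E_Q(f)$, by (3.2).

For $e=\{z,y\}$ we have $c_ef(z)f(y)\le2\pi(z)f(z)^2+c_e|\nabla_ef|^2$. The edges with $\rho_e>\rho'_e$ therefore contribute at most $C\Gamma^{-1/2}n^3\mathcal E_Q(f)\le\frac12\mathcal E_Q(f)$ to (3.1). Together with (3.2), this proves the lemma. □

Given $\varepsilon>0$ and an integer $L$, say that $Q=B(x,4L)$ is *good* if every path in $B(x,2L)$ of span $L$ has length at least $\varepsilon\Gamma/4$. The main result of this section is as follows.

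THEOREM 3.2. *Let $q,A>0$. There are $\varepsilon,K,\Gamma_0>0$, and for each $\Gamma\ge\Gamma_0$ an integer $L\in[\Gamma^2,K\Gamma^2]$, with the following property. If $U$ is a deterministic smooth function with $\|\nabla^2U\|\le AL^{-3/2}$ on $[-5L,5L]^d$, then, for the potential $W_L+U$, the box $B(0,4L)$ is good with probability at least $1-q$.*

No bound on the gradient of $U$ is assumed. This will allow us to handle the long-range correlations of $W$. For the rest of the section, $W$ stands for $W_L+U$ and $Q=B(0,4L)$.

3.1. *Water levels.* For a box $D\subset Q$ and $x,y\in D$, let $m_D(x,y)$ be the minimum, over paths from $x$ to $y$ in $D$, of the maximum of $W$ along the path. Put

$$m_D(x,\dagger)=\min_{y\in D}\max\{m_D(x,y),W(y)+\Gamma\},\qquad\widehat W(x)=m_Q(x,\dagger),\qquad\widehat W(\dagger)=-\infty.$$

We call $\widehat W(x)$ the *level* at $x$. Clearly $\widehat W\ge W$ on $Q$, and

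$$\widehat W(x)\le\max\{m_D(x,y),\widehat W(y)\},\qquad x\in D,\ y\in D\cup\{\dagger\}.\tag{3.3}$$

In particular, two neighbors at both of which $W<\widehat W$ have the same level. The level approximates $\log h$:

$$|\log h(x)-\widehat W(x)|\le C\log|Q|,\qquad x\in Q.\tag{3.4}$$

To see this, note that $g_Q(x,x)\le h(x)\le|Q|g_Q(x,x)$. An optimal path from $x$ to $\dagger$ has at most $|Q|$ edges, each of resistance at most $e^{\widehat W(x)}$. Thus $g_Q(x,x)\le|Q|e^{\widehat W(x)}$.

Conversely, consider the set $\{x\}\cup\{y:m_Q(x,y)<\widehat W(x)\}$. Every edge leaving it, including the edges to $\dagger$, has conductance at most $e^{-\widehat W(x)}$. Using its indicator as a test function gives $g_Q(x,x)\ge e^{\widehat W(x)}/((2d+1)|Q|)$. This proves (3.4).

3.2. *Three properties of the landscape.* Set $\alpha=1/(64d)$ and $\gamma=1/(16d)$. Fix integers $k\ge(d/\alpha+8d+3)/\gamma$ and $M$ with $M-20k\ge M^{3/4}$, both depending only on $d$. For small $\varepsilon$, define

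$$r_j=M^j,\qquad\theta_j=\varepsilon\Big(\frac{r_j}{\Gamma^2}\Big)^\alpha,\qquad\tau_j=\theta_j^2\sqrt{r_j},\qquad\zeta_j=\theta_j\sqrt{r_j},\qquad\eta_j=\theta_j^\gamma\sqrt{r_j}.$$

Let $I$ be the largest $j$ with $\tau_j\le1$, let $J$ be the smallest $j$ with $\eta_j\ge\Gamma$, and put $L=r_{J+1}$. Then

$$\Gamma^2\le r_J\le M\varepsilon^{-2\gamma}\Gamma^2,\qquad\varepsilon\le\theta_J\le M\sqrt\varepsilon,\qquad L/r_j\le M\theta_j^{-1/\alpha}\quad(j\le J).\tag{3.5}$$

For $j\le J$ we have $\tau_j\le\zeta_j\le\eta_j$. As $\Gamma\to\infty$ with $\varepsilon$ fixed,

$$r_I\asymp\Gamma^{8\alpha/(1+4\alpha)}=o(\Gamma^{1/(8d)}),\qquad\zeta_I\asymp\Gamma^{2\alpha/(1+4\alpha)}\gg\log|Q|.\tag{3.6}$$

Let $G_j=\lceil\theta_j^{4\gamma}r_j\rceil\mathbb Z^d$ for $I\le j<J$, and $G_J=\{\dagger\}$. For $I<j\le J$ and $x\in r_j\mathbb Z^d\cap B(0,3L)$, put $D=B(x,3r_j)$. The *critical levels* of $x$ at scale $j$ are the numbers

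$$m_D(y,y'),\qquad y\in G_{j-1}\cap D,\quad y'\in(G_j\cap D)\cup\{\dagger\}.$$

There are at most $C\theta_j^{-8\gamma d}=C\theta_j^{-1/2}$ such pairs.

Consider the following properties, for $I\le j\le J$. The first says that the grids detect low regions, the second that there are no long shallow lakes, and the third that distant lakes rarely share a level.

**(M)** For $\delta=\theta_j^\gamma$ and for $\delta=\theta_j^2/2$, put $s=\lceil\delta^4r_j\rceil$. Every $w\in B(0,3L)$ is joined to $s\mathbb Z^d$ by a path in $B(w,s)$ on which $W\le W(w)+\delta\sqrt{r_j}$.

**(F)** If a path of span $r_j$ starts from $z\in B(0,2L)$ and lies in $\{W\le a\}$, then there are $a'\le a+\tau_j$ and $w\in B(z,r_j)$ with $m_{B(z,r_j)}(z,w)\le a'$ and $W(w)\le a'-\eta_j$.

**(S)** If $j>I$, there are no $k$ points of $r_j\mathbb Z^d\cap B(0,3L)$, with mutual distances in $[8r_j,4r_{j+1}]$, which all have a critical level at scale $j$ in one interval of length $3\zeta_j$.

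LEMMA 3.3. *If $\varepsilon$ is small, depending on $A$, and $\Gamma$ is large, then* (M), (F) *and* (S) *hold for all $I\le j\le J$ with probability at least $1-C\sqrt\varepsilon$. The constant $C$ does not depend on $A$.*

PROOF. Since $\sum_{j\le J}\theta_j\le C\sqrt\varepsilon$, it suffices to bound the probability of failure at scale $j$ by $C\theta_j$. We drop the index $j$.

*Property* (M). There is nothing to prove if $s=1$. Otherwise $s\le2\delta^4r$. On a cube of the grid $s\mathbb Z^d$, the function $U$ differs from an affine function by at most $CAs^2L^{-3/2}\le\delta\sqrt r/4$. By Fact 2.1(i), the oscillation of $W_L$ is at most $\delta\sqrt r/4$ on all the relevant cubes, except with probability

$$C\Big(\frac L{\delta^4r}\Big)^de^{-c/\delta^2}\le C\theta.$$

Starting from $w$, move the coordinates one at a time, in directions in which the affine function does not increase, until a corner of the cube is reached. This path has the required property.

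*Property* (F). Fix a point $x$ and a number $b\ge0$, and put $a'=W(x)+b$. Say that $(x,b)$ is *thin* if the component of $x$ in $\{W\le a'\}\cap B(x,r/2)$ reaches the boundary of this box and contains no point with $W\le a'-\eta$. We claim that

$$P\{(x,b)\text{ is thin}\}\le C(\eta/\sqrt r)^k=C\theta^{\gamma k}.\tag{3.7}$$

For $1\le i\le k$, fix a smooth $\psi_i\ge0$ supported in $\{(i-1)/(2k)<|y|<i/(2k)\}$ and equal to one on the middle half of this shell. By Lemma 2.2 and scaling, applied to the component $W_r$ of $W$,

$$W=\sqrt r\sum_{i=1}^kt_i\psi_i\Big(\frac{\cdot-x}r\Big)+W',$$

where $(t_i)$ has a density bounded by $C$ and is independent of $W'$. Condition on $W'$; this fixes $a'$.

Let $E_i$ be the event that the component of $x$ in $\{W\le a'\}\cap B(x,ir/(2k))$ meets the middle half of the $i$th rescaled shell, and contains no point with $W\le a'-\eta$. Thinness implies every $E_i$, and $E_i$ depends only on $t_1,\dots,t_i$.

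Suppose that $E_i$ holds, and lower $t_i$ by at least $\eta/\sqrt r$. The component can only grow, and its points in the middle half of the shell now satisfy $W\le a'-\eta$. So $E_i$ fails. Given $t_1,\dots,t_{i-1}$, the values of $t_i$ for which $E_i$ holds therefore lie in an interval of length $\eta/\sqrt r$. Fubini's theorem gives (3.7).

Now let $x\in B(0,3L)$ range over the grid of (M) with $\delta=\theta^2/2$, and let $b$ range over the multiples of $\tau/2$ in $[0,\eta)$. By (3.5), there are at most $C\theta^{-d/\alpha-8d-2}$ pairs. By the choice of $k$, none is thin, except with probability $C\theta$.

Assume this and (M), and let $z,a$ be as in (F). By (M), $z$ is joined in $\{W\le a+\tau/2\}\cap B(z,r/4)$ to a point $x$ of this grid. Choose a multiple $b\ge0$ of $\tau/2$ such that $a'=W(x)+b\in[a+\tau/2,a+\tau]$. If $b\ge\eta$, take $w=x$. Otherwise, the component of $x$ reaches the boundary of $B(x,r/2)$ and $(x,b)$ is not thin, so the component contains a suitable $w$.

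*Property* (S). Fix $k$ points $x_i$ as in (S), and a pair $(y,y')$ for each. Apply Lemma 2.2 as above, with bumps equal to $\sqrt r$ on $B(x_i,3r)$ and having disjoint supports. After translation and scaling, only finitely many configurations of points occur.

Given the remainder, the $i$th critical level equals $t_i\sqrt r$ plus a constant. The $k$ levels thus lie within $3\zeta$ of each other with probability at most $C\theta^{k-1}$. There are at most $C\theta^{-d/\alpha}$ choices of points and $C\theta^{-k/2}$ choices of pairs. The total probability is at most $C\theta$. □

3.3. *Proof of Theorem* 3.2. Take $\varepsilon$ so small that the event of Lemma 3.3 has probability at least $1-q$. We show that $Q$ is good on this event.

First, for $z\in B(0,2L)$ and $I\le j\le J$,

$$\text{there is }y\in G_j\text{ with }m_{B(z,2r_j)}(z,y)\le\widehat W(z)+\tau_j.\tag{3.8}$$

Indeed, $z$ is joined in $\{W\le\widehat W(z)\}$ to a point $w$ with $W(w)\le\widehat W(z)-\Gamma$. If this path stays in $B(z,r_j)$, use its endpoint. Otherwise, use the point $w$ supplied by (F) with $a=\widehat W(z)$. When $j<J$ we have $\eta_j<\Gamma$, and (M) leads from $w$ to $G_j$ below the required height. When $j=J$ we have $\eta_j\ge\Gamma$, and we pass from $w$ to $\dagger$.

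Call $z$ *$j$-drained* if every $y$ as in (3.8) satisfies $\widehat W(y)\le\widehat W(z)-\zeta_j$. All points are $J$-drained. The link between consecutive scales is the following observation.

$(*)$ *If $z$ is $j$-drained but not $(j-1)$-drained, and $x\in r_j\mathbb Z^d$ satisfies $|x-z|\le r_j$, then $x$ has a critical level at scale $j$ within $\zeta_j$ of $\widehat W(z)$.*

To prove it, take $y\in G_{j-1}$ satisfying (3.8) at scale $j-1$, with $\widehat W(y)>\widehat W(z)-\zeta_{j-1}$. Take also $y'\in G_j$ satisfying (3.8) at scale $j$, and put $D=B(x,3r_j)$. Passing through $z$ gives $m_D(y,y')\le\widehat W(z)+\tau_j$. Since $z$ is $j$-drained, $\widehat W(y')\le\widehat W(z)-\zeta_j<\widehat W(y)$. Hence (3.3) gives $m_D(y,y')\ge\widehat W(y)>\widehat W(z)-\zeta_j$, which proves $(*)$.

We now prove by induction on $j\in[I,J]$ that every path in $B(0,2L)$ of span $r_{j+1}$, all of whose points are $j$-drained, has length at least

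$$S_j=\min\{\zeta_j/4,\ M^{3(j-I)/4}\Gamma^{-1/4}\}.$$

*The case $j=I$.* Suppose that $W<\widehat W-2$ along the whole path. Then $\widehat W$ is a constant $b$ on it. Apply (F) at its first point $z$, with $a=b-2$, and then (M). Since $\tau_I\le1$, we find $y\in G_I$ with $m_{B(z,2r_I)}(z,y)\le b-1$. As $z$ is $I$-drained, $\widehat W(y)<b$. This contradicts (3.3).

The path therefore contains a point $z$ with $W(z)\ge\widehat W(z)-2$. By (3.8), $z$ is joined in $B(z,2r_I)\cap\{W\le W(z)+3\}$ to a point $y\in G_I$, and $\widehat W(y)\le\widehat W(z)-\zeta_I$. By (3.4) and (3.6), $z$ is steep. The length of the path is thus at least $\Gamma^{-1/4}\geq S_I$.

*The induction step.* Stop the path when it first reaches distance $r_{j+1}$ from its first point $z_0$. If $\widehat W$ varies by more than $\zeta_j$ along it, then $\log h$ varies by at least $\zeta_j/2$, by (3.4) and (3.6). Its length is then at least $\zeta_j/4$.

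Otherwise, the critical levels given by $(*)$ all lie in one interval of length $3\zeta_j$. By (S), the points of the path which are not $(j-1)$-drained are covered by fewer than $k$ boxes of radius $9r_j$.

The path crosses the $M$ shells $\{ir_j\le|z-z_0|\le(i+1)r_j\}$, $0\le i<M$. It does so by subpaths of span $r_j$ which lie in these shells and have no step in common. Each exceptional box meets at most $20$ shells. Hence at least $M-20k\ge M^{3/4}$ of the subpaths consist of $(j-1)$-drained points, and the length is at least $M^{3/4}S_{j-1}$. This is at least $S_j$, because $\zeta_j=M^{1/2+\alpha}\zeta_{j-1}$. The induction is complete.

Finally, (3.5) and (3.6) give $\zeta_J\ge\varepsilon\Gamma$ and $r_J/r_I\ge\Gamma^{15/8}$. Therefore $S_J\ge\min\{\varepsilon\Gamma/4,\Gamma^{37/32}\}=\varepsilon\Gamma/4$. Since all points are $J$-drained, $Q$ is good. □

**4. The quenched case: proof of Theorem 1.1.** From now on $W$ is again Lévy's Brownian motion, and $\lambda=e^{-\Gamma}$. The next two propositions play the role that Kotani's lemma has in [11].

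PROPOSITION 4.1. *There are $c,\Gamma_0,R_0>0$ such that, for $\Gamma\ge\Gamma_0$ and $R\ge R_0$,*

$$P\Big\{\max_{|x|\le\Gamma^2}\mathbf E_{x,\omega}e^{-\lambda T(R\Gamma^2)}>e^{-c\Gamma R}\Big\}\le e^{-cR}.$$

PROOF. *Step* 1: *most boxes on any route are good.* Let $q$ be small and $A$ large, and take $\varepsilon,L$ from Theorem 3.2. Put $Q_x=B(Lx,4L)$, and call $x\in\mathbb Z^d$ good if $Q_x$ is good.

For $m\ge0$, call $x\in2^m\mathbb Z^d$ *$m$-rough* if

$$\|\nabla^2W_{2^mL,2^{m+1}L}\|>\tfrac A42^{-m/2}L^{-3/2}$$

somewhere in $Lx+[-6\cdot2^mL,6\cdot2^mL]^d$. By scaling and Fact 2.1(i), this has probability at most $Ce^{-cA^24^m}$, which is at most $q^{2^m}$ if $A$ is large enough.

Call $x$ *unlucky* if it is not good although $\|\nabla^2U_L\|\le AL^{-3/2}$ on $Lx+[-5L,5L]^d$. Given $U_L$, this has probability at most $q$, by Theorem 3.2.

An *obstacle* is either a set $\{x\}$ with $x$ unlucky, of size $b=1$, or a box $B(x,2^m)$ with $x$ $m$-rough, of size $b=2^m$. Since $\sum_m2^{-m/2}<4$, every point which is not good lies in an obstacle.

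Roughness is independent for different $m$. For fixed $m$, the grid $2^m\mathbb Z^d$ splits into $17^d$ classes within which roughness is independent. The same holds for unluckiness, conditionally on the fields $W_{2^mL,2^{m+1}L}$, $m\geq0$. Consequently, prescribed distinct obstacles of sizes $b_i$ all occur with probability at most $\prod_iq_1^{b_i}$, where $q_1=q^{17^{-d}}$.

Consider a sequence in $\mathbb Z^d$, with steps of norm one, from $0$ to a point of norm at least $n$. Suppose that it visits fewer than $\beta n$ distinct good points. Cover each good point by itself, with size one, and each other point by an obstacle. After erasing loops we obtain a chain of distinct pieces. Its first piece contains $0$, consecutive pieces are at distance at most one, $\sum b_i\ge n/3$, and fewer than $\beta n$ pieces are good points.

Given the types and sizes of the pieces, their centers can be chosen in at most $\prod_i(7b_i^2)^d$ ways. For $\Lambda>1$, insert the factor

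$$\exp\Big(\sum_i b_i-\frac n3\Big)\Lambda^{\beta n-\#\{\text{good pieces}\}}\ge1.$$

The probability that such a chain exists is then at most

$$e^{-n/3}\Lambda^{\beta n}\sum_{N\ge1}\Big(\frac{7^de}\Lambda+2\sum_{m\ge0}7^d4^{md}(eq_1)^{2^m}\Big)^N.$$

Choose $\Lambda$ large and $q$ small so that the bracket is at most $1/2$, and then $\beta$ small. The probability is at most $e^{-n/4}$. All parameters are now fixed.

Give each edge the largest of its lengths in the boxes $Q_x$ containing it, and let $\operatorname{dist}$ be the associated path distance. Put $v=R\Gamma^2$, $V=B(0,v)$ and $n=\lfloor v/L\rfloor-1\ge cR$. Let $\partial V$ be the set of points of $V$ with a neighbor outside $V$.

Take a path from $B(0,\Gamma^2)$ to $\partial V$. The points $x$ for which it meets $B(Lx,L)$ contain a sequence as above. For each such $x$, the path has a subpath of span $L$ in $B(Lx,2L)$, possibly run backward. Each step belongs to at most $5^d$ of these subpaths. Thus, except with probability $e^{-cR}$,

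$$\operatorname{dist}(B(0,\Gamma^2),\partial V)\ge c\Gamma R.\tag{4.1}$$

*Step* 2: *decay of the Green function.* Fix $x\in B(0,\Gamma^2)$, and put $\phi=\operatorname{dist}(x,\cdot)/(2\cdot3^d)$. Each site lies in at most $9^d$ of the boxes, and $\cosh(u/a)-1\le(\cosh u-1)/a^2$ for $a\ge1$. Summing (3.1) over the boxes gives, for finitely supported $f\ge0$,

$$2\sum_{e=\{y,z\}}c_e(\cosh|\nabla_e\phi|-1)f(y)f(z)\le\tfrac12\mathcal E(f).\tag{4.2}$$

Let $u$ be the Green function of $\mathcal E$ with pole $x$ and zero values outside $V$. Put $f=e^\phi u$. Since $\phi(x)=0$,

$$f(x)=\mathcal E(u,e^{2\phi}u)=\mathcal E(f)-2\sum_{e=\{y,z\}}c_e(\cosh|\nabla_e\phi|-1)f(y)f(z)\ge\frac\lambda2\sum_y\pi(y)f(y)^2,$$

by (4.2). It follows first that $f(x)\le2/(\lambda\pi(x))$, and then that

$$\pi(y)u(y)\le\frac2\lambda e^{-\phi(y)}\sqrt{\pi(y)/\pi(x)}.$$

The jump rates are at most one, so

$$\mathbf E_{x,\omega}e^{-\lambda T(v)}\le2d\sum_{y\in\partial V}\pi(y)u(y)\le Cv^{d-1}\exp\Big(\Gamma+\tfrac12\operatorname{osc}_VW-\min_{\partial V}\phi\Big).$$

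For any fixed $c'>0$, Fact 2.1(i) gives $\operatorname{osc}_VW\le c'\Gamma R$, except with probability $Ce^{-cc'^2R}$. Take $c'$ small, use (4.1), and take $R_0$ large. □

For the opposite bound, put $a(x,y)=-\log\mathbf E_{x,\omega}e^{-\lambda T_y}$. By the strong Markov property, $a$ satisfies the triangle inequality. Since $(\lambda+2d)^{-1}\le\pi(y)g(y,y)\le\lambda^{-1}$ and $g$ is symmetric, (2.2) gives the first of the following bounds. The second comes from making a single jump. For large $\Gamma$,

$$\begin{aligned}a(y,x)&\le a(x,y)+|W(x)-W(y)|+2\Gamma,\\a(x,y)&\le|W(x)-W(y)|+\Gamma\qquad\text{if }x,y\text{ are neighbors}.\end{aligned}\tag{4.3}$$

Let $e_1$ be the first coordinate vector.

PROPOSITION 4.2. *There is a constant $C$ such that, for all large integers $\Gamma$ and all $n\ge1$,*

$$P\{a(0,n\Gamma^2e_1)>Cn\Gamma\}\le Cn^{-1/2}.$$

PROOF. Let $\mathcal R$ be the smallest integer $R\ge R_0$ for which

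$$\max_{|x|\le\Gamma^2}\mathbf E_{x,\omega}e^{-\lambda T(R\Gamma^2)}\le\tfrac14.$$

Let $\mathcal H$ be the $\frac13$-Hölder seminorm of $\Gamma^{-1}W(\Gamma^2\,\cdot)$ on $[-\mathcal R,\mathcal R]^d$, and put

$$Y=\mathcal R^{d+1}(1+\mathcal H)^{3d+1}.$$

By Proposition 4.1, $\mathcal R$ has an exponential tail. By Fact 2.1(i), scaling and the Cauchy–Schwarz inequality, all moments of $Y$ are bounded uniformly in $\Gamma$. We claim that

$$a(0,\Gamma^2e_1)\le C\Gamma Y.\tag{4.4}$$

Let $V=B(0,\mathcal R\Gamma^2)$ and $O=\operatorname{osc}_VW\le C\Gamma\mathcal R\mathcal H$. If $\mathcal R>\Gamma^2$, then (4.3) gives $a(0,\Gamma^2e_1)\le\Gamma^2(O+\Gamma)$, which implies (4.4).

Suppose that $\mathcal R\le\Gamma^2$, so that $|V|\le(3\Gamma^4)^d$. Put $s=\lfloor\Gamma^2(1+2\mathcal H)^{-3}\rfloor$ and $G=V\cap(s+1)\mathbb Z^d$. Then $|G|\le C\mathcal R^d(1+\mathcal H)^{3d}$.

Each $y\in V$ is joined to $G$ by at most $ds$ edges on which $W\le W(y)+\Gamma/2$. Its effective resistance to $G$ is thus at most $ds\,e^{W(y)+\Gamma/2}$. So the mean time spent at $y$ before hitting $G$ is at most $ds\,e^{\Gamma/2}$. From any starting point, the mean time needed to hit $G$ or leave $V$ is therefore at most $|V|\,ds\,e^{\Gamma/2}\le e^\Gamma/4$.

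By the definition of $\mathcal R$, it follows that

$$\sum_{b\in G}\mathbf E_{z,\omega}e^{-\lambda T_b}\ge\tfrac34-\tfrac14,\qquad|z|\le\Gamma^2.$$

Hence there is $b(z)\in G$ with $a(z,b(z))\le\log(2|G|)\le\Gamma$. By (4.3), $b(z)=b(z')$ implies $a(z,z')\le O+4\Gamma$.

Now travel along the segment from $0$ to $\Gamma^2e_1$. From the current point $z$, pass to the last point $z'$ of the segment with $b(z')=b(z)$, and then take one step forward. There are at most $|G|$ rounds, each costing at most $2O+5\Gamma$. This proves (4.4).

Let $Y_i$ be the translate of $Y$ by $i\Gamma^2e_1$. The variable $Y\mathbf 1_{\{\mathcal R\le R\}}$ depends only on the increments of $W$ in $[-2R\Gamma^2,2R\Gamma^2]^d$. Truncating at $R=\sqrt i$ and using Lemma 2.3, we get $|\operatorname{Cov}(Y_0,Y_i)|\le Ci^{-1/2}$. Thus $\operatorname{Var}\sum_{i<n}Y_i\le Cn^{3/2}$. Since $a(0,n\Gamma^2e_1)\le C\Gamma\sum_{i<n}Y_i$, Chebyshev's inequality completes the proof. □

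PROOF OF THEOREM 1.1. Let $p\ge p_0$ be an integer, with $p_0$ large, and let $n$ be a large power of two. Put $\Gamma_p=2^p$ and $x=n\Gamma_p^2e_1$. Let $T'$ be the exit time from $B(x,|x|/6)$.

Apply Proposition 4.2 with $\Gamma_p$, and Proposition 4.1 with $4\Gamma_p$ and $R=n/96$. Except with probability $Cn^{-1/2}$,

$$\mathbf E_\omega\exp(-e^{-\Gamma_p}T_x)\ge e^{-Cn\Gamma_p},\tag{4.5}$$

$$\max\big\{\mathbf E_\omega\exp(-e^{-4\Gamma_p}T(|x|/6)),\ \mathbf E_{x,\omega}\exp(-e^{-4\Gamma_p}T')\big\}\le e^{-cn\Gamma_p}.\tag{4.6}$$

These exceptional probabilities are summable over the pairs with $n\ge p^3/2$. Almost surely, only finitely many such pairs are exceptional.

Given $(v,t)$, put $\Gamma=\log(t/v)$, which is large if $c_3$ is small. Choose $p$ and $n$ such that $\Gamma_p\le\Gamma<2\Gamma_p$ and $3v\le|x|<6v$. Then $n\Gamma_p\asymp v/\Gamma$ and $n\ge3v/\log^2t$.

In the first range of the theorem, $n\ge3(\log\log t)^3\ge p^3/2$. Thus (4.5) and (4.6) hold almost surely for all large $t$. In the second range $n\to\infty$, so they hold with probability tending to one.

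Since $e^{-4\Gamma_p}t\le ve^{-\Gamma}$, (4.6) and Markov's inequality give

$$\max\big\{\mathbf P_\omega\{X^*(t)>v\},\ \mathbf P_{x,\omega}\{T'\le t\}\big\}\le\exp(ve^{-\Gamma}-cv/\Gamma)\le e^{-cv/(2\Gamma)}.$$

This proves the upper bound in (1.3). Since $e^{-\Gamma_p}t\ge v$, (4.5) gives

$$\mathbf P_\omega\{T_x\le t\}\ge e^{-Cv/\Gamma}-e^{-v}\ge\tfrac12e^{-Cv/\Gamma}.$$

After hitting $x$, the walk remains in $B(x,|x|/6)$ for a time $t$ with probability at least $1/2$. All points of this box have norm greater than $v$. The lower bound follows. □

**5. The annealed case: proof of Theorem 1.2.** Put $\Gamma=\log(t/v)$ and $R=v/\Gamma^2$. Both are as large as we wish if $c_3$ is small.

5.1. *Theorem* 1.2: *the upper bound.* Apply Proposition 4.1 with $2\Gamma$ and $R/4$. Since $e^{-2\Gamma}t=ve^{-\Gamma}$,

$$\mathbb P\{X^*(t)>v\}\le e^{-cR}+\exp(ve^{-\Gamma}-c\Gamma R)\le2e^{-cR}.$$

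This is the upper bound in (1.4). □

5.2. *Theorem* 1.2: *the lower bound.* We force the potential to contain a flat channel with high walls and a shallow well at its end.

Choose a smooth function $F_0$ with values in $[-1/10,7]$ and $F_0(0)=0$. Measuring distances to the segment $[0,2R]e_1$, we require:

- $F_0\le0$ at distance at most $1$;
- $F_0=7$ at distances between $2$ and $4$;
- $F_0=0$ at distance at least $5$.

We also require $F_0(x)=-1/10$ if $|x-2Re_1|\le1/4$, and $F_0(x)\ge0$ if $|x-2Re_1|\ge1/2$. The derivatives of $F_0$ can be bounded uniformly in $R$, so that $\|F_0\|^2_{H^{d+1}}\le CR$.

Put $F=\Gamma F_0(\cdot/\Gamma^2)$. Let $\mathcal T$ be the set of lattice points within distance $3\Gamma^2$ of $[0,2v]e_1$. Its *core* consists of those within distance $\Gamma^2$.

LEMMA 5.1. *We have $P\{\max_{\mathcal T}|W-F|\le\Gamma/300\}\ge e^{-CR}$.*

PROOF. By scaling, Lemma 2.2 and Fact 2.1(ii), it suffices to bound from below the probability that $|W|\le1/300$ within distance $3$ of $[0,2R]e_1$.

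Along this segment, $W$ is a one-dimensional Brownian motion. It stays in $[-1/600,1/600]$ with probability at least $e^{-CR}$. Cover the neighborhood by $CR$ cubes of radius $4$ centered on the segment. On each of them, $\operatorname{osc}W\le1/600$ with probability at least $c$. Fact 2.1(iii) gives the result. □

We now work on the larger event

$$\max_{\mathcal T}|W-F|\le\Gamma/100.\tag{5.1}$$

Let $y$ minimize $W$ on $\mathcal T$. Then $-0.11\Gamma\le W(y)\le-0.09\Gamma$. The point $y$ lies in the core, and $|y|>v$.

Write $g_\mu$ for the Green function on $\mathbb Z^d$ with killing rate $\mu\in[e^{-6\Gamma},e^{-\Gamma}]$. For $x$ in the core, use the test function

$$f(z)=e^{-\sqrt\mu\,|z_1-x_1|}\mathbf 1_{\mathcal T}(z).$$

A cross section of $\mathcal T$ has at most $C\Gamma^{2d}$ points, and $\pi\le e^{0.11\Gamma}$ on $\mathcal T$. Edges leaving $\mathcal T$ have conductance at most $e^{-6.99\Gamma}\le\mu$. The energy of $f$ is therefore at most $C\Gamma^{2d}\sqrt\mu\,e^{0.11\Gamma}$, and

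$$g_\mu(x,x)\ge\mu^{-1/2}e^{-0.12\Gamma}.\tag{5.2}$$

*Reaching $y$.* Take $\mu=\lambda=e^{-\Gamma}$, and let $x,x'$ be neighbors in the core. Let $g'$ be the Green function with additional killing at $x'$. Then $g'(x,x)\le1/c_{xx'}\le e^{0.01\Gamma}$. The strong Markov property and (5.2) give

$$\mathbf E_{x,\omega}e^{-\lambda T_{x'}}\cdot\mathbf E_{x',\omega}e^{-\lambda T_x}=1-\frac{g'(x,x)}{g_\lambda(x,x)}\ge1-e^{-0.37\Gamma}.$$

There is a path of at most $Cv$ steps from $0$ to $y$ in the core. Since $\lambda t=v$,

$$\mathbf P_\omega\{T_y\le t\}\ge\exp(-Cve^{-0.37\Gamma})-e^{-v}\ge\tfrac12e^{-R}.\tag{5.3}$$

*Staying far away.* We claim that

$$\mathbf P_{y,\omega}\{|X(s)|>v\}\ge e^{-7R},\qquad s\le t.\tag{5.4}$$

Suppose first that $R\ge\Gamma$. By reversibility, $\mathbf P_{y,\omega}\{X(s)=y\}=\int e^{-su}\nu(du)$ for a probability measure $\nu$ on $[0,\infty)$. Take $\mu=e^{-6\Gamma}$. By (2.2) and (5.2),

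$$\mathcal G:=\int\frac{\nu(du)}{u+\mu}=\pi(y)g_\mu(y,y)\ge e^{2.88\Gamma}.$$

The region $u>2/\mathcal G$ contributes at most $\mathcal G/2$ to the integral. Hence $\nu[0,2/\mathcal G]\ge\mu\mathcal G/2\ge\mu$. Since $2t/\mathcal G\le2ve^{-1.88\Gamma}\le R$, we get $\mathbf P_{y,\omega}\{X(s)=y\}\ge e^{-6\Gamma-R}$, which proves (5.4).

Suppose next that $R<\Gamma$. Then $t\le e^{2\Gamma}$ and $|\mathcal T|\le\Gamma^{4d}$. Reversibility gives $\mathbf P_{y,\omega}\{X(s)=z\}\le\pi(z)/\pi(y)$. The walk therefore leaves $\mathcal T$ before time $t$ with probability at most $2dt|\mathcal T|e^{-7\Gamma}$. It lies in $\mathcal T\cap B(0,v)$ at time $s$ with probability at most $|\mathcal T|e^{-0.08\Gamma}$. Both quantities are small, so (5.4) holds again.

By (5.3), (5.4) and the strong Markov property, $\mathbf P_\omega\{|X(t)|>v\}\ge\frac12e^{-8R}$ on the event (5.1). Lemma 5.1 now gives the lower bound in (1.4). □

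5.3. *Proof of Corollary* 1.3. The lower bound on the moments follows from (1.4) with $v=c_3^{-1}\log^2t$. For the upper bound, integrate (1.4) over $v\le c_3t$. Beyond this range, use the bound at $v=c_3t$ and the fact that the number of jumps is dominated by a Poisson variable of mean $2dt$.

Next, take $t_p=\exp(2^p)$ and $v_p=C4^p\log p$, with $C$ large. By (1.4), $\mathbb P\{X^*(t_p)>v_p\}\le p^{-2}$ for large $p$. The Borel–Cantelli lemma and monotonicity give the upper bound on the limsup.

For the lower bound, take instead

$$\Gamma_p=2^{p^2},\qquad v_p=\beta\Gamma_p^2\log p,\qquad t_p=v_pe^{\Gamma_p},\qquad a_p=4^{p^2-p}.$$

Let $F_p$ and $\mathcal T_p$ be the corresponding function and channel. For small $\beta$, the event of Lemma 5.1 has probability at least $1/p$.

The fields $W^{(p)}=W_{a_p,a_{p+1}}-W_{a_p,a_{p+1}}(0)$ are independent, and

$$W-W^{(p)}=W_{a_p}-W_{a_p}(0)+U_{a_{p+1}}.$$

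The channel is covered by $(C4^p\log p)^d$ cubes of side $a_p$, and has diameter at most $C\Gamma_p^2\log p$. By Fact 2.1(i) and scaling,

$$E\max_{\mathcal T_p}|W-W^{(p)}|\le C\sqrt{pa_p}+Ca_{p+1}^{-1/2}\Gamma_p^2\log p\le Cp2^{-p}\Gamma_p.$$

This maximum thus exceeds $\Gamma_p/300$ with probability at most $Cp2^{-p}$, and hence for only finitely many $p$. Moreover, the independent events

$$\Big\{\max_{\mathcal T_p}|W^{(p)}-F_p|\le2\Gamma_p/300\Big\}$$

have probabilities at least $1/p-Cp2^{-p}$. Almost surely, therefore, (5.1) holds for infinitely many $p$.

For these $p$, the first inequality in (5.3) shows that $\mathbf P_\omega\{X^*(t_p)\le v_p\}$ is summable. So $X^*(t_p)>v_p$ infinitely often, $\mathbb P$-almost surely. Finally,

$$v_p\sim\frac\beta2(\log t_p)^2\log\log\log t_p.$$

The normalizing function increases to infinity, so the limsup is the same for $X^*$ and for $|X|$. □

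## REFERENCES

[1] AGMON, S. (1982). *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*. Princeton Univ. Press.

[2] BOGACHEV, V. I. (1998). *Gaussian Measures*. Amer. Math. Soc., Providence, RI.

[3] BROX, T. (1986). A one-dimensional diffusion process in a Wiener medium. *Ann. Probab.* **14** 1206–1218.

[4] COMETS, F., GANTERT, N. and ZEITOUNI, O. (2000). Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. *Probab. Theory Related Fields* **118** 65–114.

[5] COMETS, F. and POPOV, S. (2003). Limit law for transition probabilities and moderate deviations for Sinai's random walk in random environment. *Probab. Theory Related Fields* **126** 571–609.

[6] DIACONIS, P. and STROOCK, D. (1991). Geometric bounds for eigenvalues of Markov chains. *Ann. Appl. Probab.* **1** 36–61.

[7] DURRETT, R. (1986). Multidimensional random walks in random environments with subclassical limiting behavior. *Comm. Math. Phys.* **104** 87–102.

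[8] FITZSIMMONS, P. J. (2000). Hardy's inequality for Dirichlet forms. *J. Math. Anal. Appl.* **250** 548–560.

[9] FRÖHLICH, J. and SPENCER, T. (1983). Absence of diffusion in the Anderson tight binding model for large disorder or low energy. *Comm. Math. Phys.* **88** 151–184.

[10] HU, Y. and SHI, Z. (1998). The limits of Sinai's simple random walk in random environment. *Ann. Probab.* **26** 1477–1521.

[11] HU, Y. and SHI, Z. (2004). Moderate deviations for diffusions with Brownian potentials. *Ann. Probab.* **32** 3191–3220. arXiv:math/0503591.

[12] JANSON, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.

[13] KELLER, M., PINCHOVER, Y. and POGORZELSKI, F. (2018). Optimal Hardy inequalities for Schrödinger operators on graphs. *Comm. Math. Phys.* **358** 767–790.

[14] MARINARI, E., PARISI, G., RUELLE, D. and WINDEY, P. (1983). Random walk in a random environment and $1/f$ noise. *Phys. Rev. Lett.* **50** 1223–1225.

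[15] MATHIEU, P. (1994). Zero white noise limit through Dirichlet forms, with application to diffusions in a random medium. *Probab. Theory Related Fields* **99** 549–580.

[16] MATHIEU, P. (1995). Limit theorems for diffusions with a random potential. *Stochastic Process. Appl.* **60** 103–111.

[17] ROYEN, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* **48** 139–145.

[18] SINAI, YA. G. (1982). The limiting behavior of a one-dimensional random walk in a random medium. *Theory Probab. Appl.* **27** 256–268.

[19] SZNITMAN, A.-S. (1998). *Brownian Motion, Obstacles and Random Media*. Springer, Berlin.

[20] TALEB, M. (2001). Large deviations for a Brownian motion in a drifted Brownian potential. *Ann. Probab.* **29** 1173–1204.

[21] TANAKA, H. (1993). Recurrence of a diffusion process in a multidimensional Brownian environment. *Proc. Japan Acad. Ser. A* **69** 377–381.
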